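\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Concavity of entropy power for weighted sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the entropy power of a weighted sum of independent random
variables is jointly concave in the squared weights whenever the densities
of the summands have convex logarithmic derivatives. For these distributions,
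this establishes the concavity conjectured by Ball, Nayar, and Tkocz, as well
as Schur concavity for every number of summands. We also show that this class
is closed under convolution, and that no larger class stable under Gaussian
reweighting has the concavity property.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent real random variables. The entropy and
the entropy power of a random variable $X$ with density $f$ are
\[
 h(X)=-\int_{\R}f(x)\log f(x)\dd x,\qquad
 N(X)=\frac1{2\pi e}\exp[2h(X)],
\]
and we set $N(0)=0$. We study the function
\[
 F(t)=N\left(\sum_{i=1}^n\sqrt{t_i}\,X_i\right),\qquad t\in[0,\infty)^n,
\]
which is homogeneous of degree one. The entropy power inequality bounds $F$
from below by a linear function. Concavity of $F$ is a much stronger property.
For identically distributed summands it makes $F$ Schur concave, so that the
entropy increases whenever the squared weights are made more equal. This
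implies both the optimality of equal weights and the monotonicity of entropy
in the central limit theorem \cite{ABBN2004}.

Schur concavity was for a long time an open question for general summands;
see \cite{MNT2020} for its history. Ball, Nayar, and Tkocz \cite{BNT2016}
found a counterexample. They conjectured \cite[Conjecture~2]{BNT2016} that
$h(\sqrt t\,X_1+\sqrt{1-t}\,X_2)$ is concave in $t$ when $X_1,X_2$ have a
common log-concave density. Log-concavity has turned out to be insufficient.
Madiman, Nayar, and Tkocz \cite{MNT2020} disproved Schur concavity for many
log-concave summands, and Luo \cite{Luo2026} disproved the conjecture for two.
The problem is therefore to find the right hypothesis. We show that it suffices
to prescribe the sign of the third logarithmic derivative instead of the second.

Let $\cC$ be the class of probability densities $g$ with the following
property. For some $b\in[-\infty,\infty)$, the density vanishes on
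$(-\infty,b]$, is positive and $C^1$ on $(b,\infty)$, and its score
$(\log g)'$ is convex on $(b,\infty)$. For smooth positive densities, this
means that $(\log g)'''\ge0$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $X_1,\ldots,X_n$ be independent random variables with
densities in $\cC$. Then $F$ is concave on $[0,\infty)^n$. Equivalently, for
all $s,t\in[0,\infty)^n$,
\begin{equation}\label{eq:main}
 N\left(\sum_{i=1}^n\sqrt{s_i+t_i}\,X_i\right)
 \ge N\left(\sum_{i=1}^n\sqrt{s_i}\,X_i\right)
   +N\left(\sum_{i=1}^n\sqrt{t_i}\,X_i\right).
\end{equation}
If at most one of the $X_i$ is Gaussian, equality holds if and only if $s$ and
$t$ are linearly dependent.
\end{theorem}

The summands need not have the same distribution. When they do, we obtain the
following comparison. Here $s\prec t$ means that $s$ is a convex combination of
coordinate permutations of $t$.

\begin{corollary}\label{cor:schur}
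Let $X_1,\ldots,X_n$ be independent with a common non-Gaussian density in
$\cC$. Then $h(\sum_i\sqrt{t_i}\,X_i)$ is strictly concave on the simplex
$\{t\in[0,\infty)^n:\sum_it_i=1\}$. In particular, for $s\prec t$ in this simplex,
\[
 h\left(\sum_{i=1}^n\sqrt{s_i}\,X_i\right)
 \ge h\left(\sum_{i=1}^n\sqrt{t_i}\,X_i\right),
\]
with equality only if $s$ is a permutation of $t$. The entropy is maximized
only at equal weights.
\end{corollary}

The class $\cC$ contains the Gaussian and Gumbel densities, and all densities
proportional to $x^{\alpha-1}\exp(-x^p)$ on $(0,\infty)$ with $\alpha\ge1$ and
$1\le p\le2$. These include the exponential, half-normal, Rayleigh, and Maxwell
laws, gamma laws of shape at least one, and Weibull laws of shape between one
and two. The class is preserved by increasing affine maps, by truncation on the
left, and by normalized products of densities. Every $g\in\cC$ is log-concave:
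a convex score with a positive slope somewhere would tend to $+\infty$, and $g$
would not be integrable. By reflection, the theorem also holds when all the
summands lie in the mirror class, whose scores are concave.

Costa \cite{Costa1985} proved that $N(X+\sqrt t\,G)$ is concave in $t$ when $G$
is Gaussian. For Gaussian scale mixtures, Eskenazis, Nayar, and Tkocz
\cite[Theorem~8]{ENT2018} proved Schur concavity, and Eskenazis and Gavalakis
\cite{EG2024} proved concavity. Their proofs rest on the mixture representation,
and we know of no other class for which concavity had been proved for every $n$.
The Gaussians are the only symmetric members of $\cC$, so they are the only laws
common to the two classes. In two further cases the maximizer is known.
Bartczak, Nayar, and Zwara \cite{BNZ2021} showed that equal weights are optimal
among nonnegative weights for $\operatorname{Gamma}(\alpha)$ summands with
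$n\alpha\ge1$. For uniform summands, Pang \cite{Pang2026} proved the optimality
of equal weights for $n\ge150$, and Vu \cite{Vu2026} treated the remaining
dimensions with computer assistance.

Following a suggestion in \cite{BNZ2021}, Pang deduces his theorem from the sign
of the third logarithmic derivative of the density of the sum. He establishes
that sign by Fourier estimates for equal weights and large $n$. For concavity we
need a sign for every choice of weights. It is supplied by our second result, an
analogue for the third derivative of the preservation of log-concavity under
convolution.

\begin{theorem}\label{thm:convolution}
If $g_1,g_2\in\cC$, then $g_1*g_2\in\cC$.
\end{theorem}

When one factor is Gaussian, this is a one-sided form of the GHS inequality of
Ellis, Monroe, and Newman \cite{EMN1976}. In general, we differentiate the
convolution along the monotone transport between conditional laws, as in the
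variational formula of Ball, Barthe, and Naor \cite{BBN2003}. A maximum principle
then gives a sign to every term of the third derivative.

The same maximum principle shows that the summands have nondecreasing Stein
kernels. In the moment coordinates used by Klartag \cite{Klartag2014} and Fathi
\cite{Fathi2019}, this makes the sublevel sets of the weighted sum convex, and we
apply the Brascamp--Lieb inequality on each of them. For squares of Gaussian
variables, the resulting estimate is an instance of the (B)-inequality of
Cordero-Erausquin, Fradelizi, and Maurey \cite{CFM2004}.
Theorem~\ref{thm:convolution} lets us integrate these estimates to obtain the
Hessian bound for $F$.

The uniform density does not belong to $\cC$. We do not settle the Schur
concavity in the squared weights that \cite{MNT2020} suggests for uniform
summands. For these summands we prove concavity in every dimension with the
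squares of the weights replaced by their third powers.

Section~\ref{sec:comparison} reduces concavity to two monotonicity properties.
Section~\ref{sec:third} proves these properties and the results above.
Section~\ref{sec:maximal} shows that $\cC$ cannot be enlarged, and
Section~\ref{sec:uniform} treats uniform summands. Consequences for additive
channels and reverse entropy power inequalities are in
Section~\ref{sec:applications}.

\section{Entropy comparison}\label{sec:comparison}

Call a density $g=\exp(-W)$ \emph{regular} if $W$ is smooth on $\R$,
$\inf W''>0$, and $W'''$ is nonpositive and compactly supported. Then $g\in\cC$
and $W''$ is bounded. By Lemma~\ref{lem:approx}, every density in $\cC$ is a limit
of regular ones.

The \emph{Stein kernel} of a centered random variable $X$ with density $g$ is
\[
 \tau(x)=\frac1{g(x)}\int_x^\infty yg(y)\dd y,
\]
defined where $g>0$. Integration by parts gives
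\begin{equation}\label{eq:stein}
 \E[X\phi(X)]=\E[\tau(X)\phi'(X)].
\end{equation}
The kernel equals $1$ for the standard Gaussian law and $(1-x^2)/2$ for the
uniform law on $[-1,1]$.

We use the Brascamp--Lieb inequality \cite[Theorem~4.1]{BL1976} in the following
form. If $Y$ has density proportional to $\exp(-\Psi)$ on $\R^n$, where $\Psi$ is
$C^2$ with positive definite Hessian, and if $u$ is $C^1$ with $u(Y)$ square
integrable, then
\begin{equation}\label{eq:BL}
 \Var(u(Y))\le\E\left[\bigl\langle(\nabla^2\Psi(Y))^{-1}\nabla u(Y),
 \nabla u(Y)\bigr\rangle\right].
\end{equation}
For constant $w$, the next lemma follows from the weighted Poincar\'e inequality
with the Stein kernel \cite{Saumard2019,Fathi2019}. Monotonicity of the kernels
allows us to insert a weight.

\begin{lemma}\label{lem:halfspace}
Let $X_1,\ldots,X_n$ be independent and centered, with regular densities. Suppose
that their Stein kernels $\tau_i$ are nondecreasing and lie between two positive
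constants. Let $a\in(0,\infty)^n$ and $v\in\R^n$, and put $S=\sum_ia_iX_i$ and
$T=\sum_iv_iX_i$. For every nonincreasing $w:\R\to[0,\infty)$,
\begin{equation}\label{eq:weighted}
 \E[w(S)\Var(T\mid S)]\le\sum_{i=1}^nv_i^2\,\E[w(S)\tau_i(X_i)].
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_i$ solve $\xi_i'=\tau_i(\xi_i)$ with $\xi_i(0)=0$. The bounds on $\tau_i$
make $\xi_i$ an increasing diffeomorphism of $\R$. Since $\tau_i$ is
nondecreasing, $\xi_i$ is convex. If $g_i$ is the density of $X_i$, then
$Y_i=\xi_i^{-1}(X_i)$ has density $\exp(-\varphi_i)=(g_i\tau_i)\circ\xi_i$.
The identity $(g_i\tau_i)'(x)=-xg_i(x)$ gives
\[
 \varphi_i'=\xi_i,\qquad\varphi_i''=\tau_i(\xi_i).
\]

Fix $c\in\R$ and $k>0$, and let
\[
 \Psi_k(y)=\sum_{i=1}^n\varphi_i(y_i)
 +k\left(\sum_{i=1}^na_i\xi_i(y_i)-c\right)_+^3.
\]
The last term is $C^2$, and it is convex because the $a_i$ are positive and the
$\xi_i$ are convex. Hence $\nabla^2\Psi_k$ dominates the diagonal matrix with
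entries $\tau_i(\xi_i(y_i))$. Apply \eqref{eq:BL} to $\Psi_k$ and
$u(y)=\sum_iv_i\xi_i(y_i)$, whose partial derivatives are
$v_i\tau_i(\xi_i(y_i))$. Letting $k\to\infty$ and using dominated convergence,
we obtain
\[
 \Var(T\mid S\le c)\le\sum_{i=1}^nv_i^2\,\E[\tau_i(X_i)\mid S\le c].
\]
By the law of total variance, the left side is at least
$\E[\Var(T\mid S)\mid S\le c]$. This proves \eqref{eq:weighted} for
$w=\mathbf1_{(-\infty,c]}$, and letting $c\to\infty$ proves it for $w=1$.
For general $w$, write $w=\int_0^\infty\mathbf1_{\{w>r\}}\dd r$. Each nonempty set
$\{w>r\}$ is a left half-line or $\R$, and $S$ has no atoms, so integration in $r$
finishes the proof.
\end{proof}

We next show that an inequality of this form controls the second derivative of
the entropy. A general exponent is included for use in Section~\ref{sec:uniform}.
Dots denote derivatives in a parameter $\lambda$, and primes denote derivatives
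in the space variable.

\begin{proposition}\label{prop:criterion}
Let $X_1,\ldots,X_n$ be independent and centered, with Stein kernels $\tau_i$.
Assume either that all their densities are regular, or that $X_1$ is standard
Gaussian and the others are uniform on $[-1,1]$. Let $\gamma>1$, and let
$a(\lambda)\in(0,\infty)^n$ be a path along which every $a_i^\gamma$ is affine. Put
\[
 S=\sum_{i=1}^na_iX_i,\qquad T=\sum_{i=1}^n\dot a_iX_i,\qquad
 m(x)=\E[T\mid S=x],
\]
and let $f=\exp(-V)$ be the density of $S$. Suppose that, at a given $\lambda$ and
for every $v\in\R^n$,
\begin{equation}\label{eq:hypothesis}
 \E\left[V''(S)\Var\left(\sum_{i=1}^nv_iX_i\,\middle|\,S\right)\right]
 \le(\gamma-1)\sum_{i=1}^nv_i^2\,\E[V''(S)\tau_i(X_i)].
\end{equation}
Then, at this $\lambda$, the function $H(\lambda)=h(S)$ satisfies
\begin{equation}\label{eq:criterion}
 \ddot H+\gamma\dot H^2\le-\Var(m'(S)).
\end{equation}
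\end{proposition}

\begin{proof}
Lemma~\ref{lem:growth} justifies all the differentiations and integrations by
parts below.

\medskip
\noindent\emph{Differentiating the entropy.}
Since $f$ has constant mass,
\[
 \dot H=\int V\dot f,\qquad \ddot H=\int V\ddot f-\int\frac{\dot f^2}{f}.
\]
Differentiating $\E[\phi(S)]$ for a fixed test function $\phi$ gives
\[
 \int\phi\dot f=\E[\phi'(S)T],\qquad
 \int\phi\ddot f=\E[\phi''(S)T^2]+\sum_{i=1}^n\ddot a_i\E[\phi'(S)X_i].
\]
The first identity says that $\dot f=-(mf)'$. We also have
$\E[V'(S)\phi(S)]=\E[\phi'(S)]$. Taking $\phi=m$ and then $\phi=m^2V'$ in this
formula gives $\dot H=\E[m'(S)]$ and
\[
 \int\frac{\dot f^2}f=\E[(m'(S)-m(S)V'(S))^2]
 =\E[m'(S)^2]+\E[V''(S)m(S)^2].
\]
Let $q_i=\E[V''(S)\tau_i(X_i)]$. By \eqref{eq:stein}, applied with the other
summands fixed, $\E[V'(S)X_i]=a_iq_i$. Therefore
\begin{equation}\label{eq:second}
 \ddot H=\E[V''(S)\Var(T\mid S)]-\E[m'(S)^2]+\sum_{i=1}^na_i\ddot a_iq_i,
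\end{equation}
and
\begin{equation}\label{eq:sums}
 \sum_{i=1}^na_i^2q_i=\E[V'(S)S]=1,\qquad
 \sum_{i=1}^na_i\dot a_iq_i=\E[V'(S)T]=\dot H.
\end{equation}

\medskip
\noindent\emph{Bounding the conditional variance.}
Subtracting a multiple of $S$ from $T$ does not change $\Var(T\mid S)$. We apply
\eqref{eq:hypothesis} with $v=\dot a-\dot Ha$ and use \eqref{eq:sums} to get
\[
 \E[V''(S)\Var(T\mid S)]
 \le(\gamma-1)\left(\sum_{i=1}^n\dot a_i^2q_i-\dot H^2\right).
\]
Since $a_i^\gamma$ is affine, $a_i\ddot a_i=-(\gamma-1)\dot a_i^2$. Substitution in
\eqref{eq:second} now gives
\[
 \ddot H\le-(\gamma-1)\dot H^2-\E[m'(S)^2]=-\gamma\dot H^2-\Var(m'(S)).\qedhere
\]
\end{proof}

For $\gamma=2$, the hypothesis \eqref{eq:hypothesis} is \eqref{eq:weighted} with
$w=V''$. It remains to prove that the Stein kernels are nondecreasing and that
$V''$ is nonnegative and nonincreasing.

\section{The third logarithmic derivative}\label{sec:third}

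\subsection{A maximum principle}

In this subsection, $\mu=\exp(-\Phi)$ is a smooth probability density with
$0<c\le\Phi''\le C$. For $j=1,2$, let
\[
 L_ju=-u''+\Phi'u'+j\Phi''u.
\]

\begin{lemma}\label{lem:maximum}
\textup{(i)} If $u$ is $C^2$, has at most polynomial growth, and satisfies
$L_ju\ge0$ for $j=1$ or $j=2$, then $u\ge0$.

\noindent\textup{(ii)} Let $\psi$ be smooth, of at most linear growth, with
$\int\psi\mu=0$. Let $u(x)=\mu(x)^{-1}\int_x^\infty\psi\mu$. Then $u$ is smooth,
$u$ and $u'$ have at most polynomial growth, and
\begin{equation}\label{eq:odes}
 \Phi'u-u'=\psi,\qquad L_1u=\psi',\qquad L_2u'=\psi''-\Phi'''u.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $u_-=\max(-u,0)$, and let $\eta$ be smooth with compact support. Multiply
$L_ju\ge0$ by $\eta^2u_-\mu$ and integrate by parts. This gives
\[
 0\le\int\left[-\eta^2(u_-')^2-2\eta\eta'u_-u_-'-j\Phi''\eta^2u_-^2\right]\mu
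 \le\int\left[(\eta')^2-c\eta^2\right]u_-^2\,\mu.
\]
Choose $\eta=1$ on $[-R,R]$ with $|\eta'|\le1/R$, and let $R\to\infty$. Since
$u\in L^2(\mu)$, we obtain $u_-=0$.

(ii) If $x$ is to the right of the mode of $\mu$ and $y\ge x$, then
$\mu(y)/\mu(x)\le\exp[-c(y-x)^2/2]$. Hence $u(x)=O(1+|x|)$ as $x\to\infty$. The
formula $u=-\mu^{-1}\int_{-\infty}^x\psi\mu$ gives the same bound as $x\to-\infty$.
The first identity in \eqref{eq:odes} follows from the definition of $u$, and it
gives $u'=O(1+x^2)$. The other two follow by differentiation.
\end{proof}

\begin{lemma}\label{lem:kernel}
The Stein kernel of a centered regular density is nondecreasing and lies between
two positive constants.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:maximum} to this density, with $\psi(x)=x$, so that $u=\tau$.
Since $L_1\tau=1$, both $L_1(\tau-1/C)$ and $L_1(1/c-\tau)$ are nonnegative. Thus
$1/C\le\tau\le1/c$. It follows that $L_2\tau'=-\Phi'''\tau\ge0$, and so $\tau'\ge0$.
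\end{proof}

\subsection{Convolution}

\begin{proposition}\label{prop:convolution}
Let $\exp(-W_1)$ and $\exp(-W_2)$ be regular densities, and let $\exp(-V)$ be their
convolution. Then $V'''\le0$ on $\R$.
\end{proposition}

\begin{proof}
Fix $s\in\R$. The conditional density of the first summand, given that the sum
equals $s$, is $\mu=\exp(-\Phi)$, where
\[
 \Phi(x)=W_1(x)+W_2(s-x)-V(s).
\]
In this proof, derivatives of $W_1$ are evaluated at $x$, and derivatives of $W_2$
at $s-x$. Thus $\Phi'=W_1'-W_2'$, $\Phi''=W_1''+W_2''$, and $\Phi'''=W_1'''-W_2'''$.

\medskip
\noindent\emph{The velocity field.}
Differentiating the convolution gives $V'(s)=\int W_2'\,\mu$. We may therefore
apply Lemma~\ref{lem:maximum}(ii) with $\psi(x)=V'(s)-W_2'(s-x)$. Denote the
resulting function by $p$. The identities \eqref{eq:odes} become
\begin{gather}
 W_1'p+W_2'(1-p)-p'=V'(s),\label{eq:constant}\\
 L_1p=W_2'',\qquad L_2p'=-W_1'''p-W_2'''(1-p).\label{eq:velocity}
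\end{gather}
We also have $L_1(1-p)=W_1''$. By Lemma~\ref{lem:maximum}(i), $0\le p\le1$. Hence
$L_2p'$ is nonnegative and is bounded by some constant $M$. Applying
Lemma~\ref{lem:maximum}(i) to $p'$ and to $M/(2c)-p'$, where $c=\inf\Phi''$, we get
\begin{equation}\label{eq:pbounds}
 0\le p\le1,\qquad 0\le p'\le\frac M{2c}.
\end{equation}

\medskip
\noindent\emph{Expansion along the field.}
For small $|\varepsilon|$, the map $x\mapsto x+\varepsilon p(x)$ is a diffeomorphism
of $\R$. Changing variables in the convolution integral gives
\[
 e^{-V(s+\varepsilon)}=\int_{\R}
 \exp\left[-W_1(x+\varepsilon p)-W_2(s-x+\varepsilon(1-p))\right]
 (1+\varepsilon p')\dd x.
\]
Expand the logarithm of the integrand in $\varepsilon$. By \eqref{eq:constant}, the
linear coefficient does not depend on $x$. We obtain
\[
 e^{V(s)-V(s+\varepsilon)}=e^{-\varepsilon V'(s)}\int_{\R}
 \exp\left[-\frac{\varepsilon^2}2A(x)-\frac{\varepsilon^3}6B(x)
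 +O(\varepsilon^4)\right]\mu(x)\dd x,
\]
where
\[
 A=W_1''p^2+W_2''(1-p)^2+(p')^2,\qquad
 B=W_1'''p^3+W_2'''(1-p)^3-2(p')^3.
\]
By \eqref{eq:pbounds} and regularity, $A$ and $B$ are bounded and the remainder is
uniform in $x$. Taking logarithms gives
\[
 V(s+\varepsilon)=V(s)+\varepsilon V'(s)+\frac{\varepsilon^2}2\int A\mu
 +\frac{\varepsilon^3}6\int B\mu+O(\varepsilon^4).
\]
Since $V$ is smooth, $V'''(s)=\int B\mu$. All three terms of $B$ are nonpositive by
\eqref{eq:pbounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convolution}]
Approximate $g_1$ and $g_2$ in $L^1$ by regular densities, using
Lemma~\ref{lem:approx}(iii). By Proposition~\ref{prop:convolution}, the convolutions
of the approximations belong to $\cC$. They converge to $g_1*g_2$ in $L^1$, so
Lemma~\ref{lem:approx}(ii) gives $g_1*g_2\in\cC$.
\end{proof}

\subsection{Concavity and equality}

To determine the equality cases, we need the sign of the third moment. The
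following sign-change argument is also used in \cite[Lemma~4.3]{Pang2026}.

\begin{lemma}\label{lem:skew}
If $X$ is centered and has a non-Gaussian density in $\cC$, then $\E[X^3]>0$.
\end{lemma}

\begin{proof}
Write the density as $g=\exp(-W)$ on $(b,\infty)$, where $b<0$. Let
$D(y)=W(-y)-W(y)$ for $0\le y<|b|$. Its derivative $-W'(-y)-W'(y)$ extends to an even
convex function on $(b,|b|)$, so it is nondecreasing for $y\ge0$. Thus $D$ is convex
and $D(0)=0$. For $y\ge|b|$ we have $g(-y)=0$. It follows that $g(y)-g(-y)$ changes
sign at most once on $(0,\infty)$, and only from negative to positive.

If this difference vanished identically, then $b=-\infty$ and $W'$ would be odd and
concave, hence linear. This is excluded. Since
$\int_0^\infty y[g(y)-g(-y)]\dd y=0$, a sign change occurs at some $y_0>0$, and
\[
 \E[X^3]=\int_0^\infty y(y^2-y_0^2)[g(y)-g(-y)]\dd y>0.\qedhere
\]
\end{proof}

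\begin{proof}[Proof of Theorem~\ref{thm:main}]
After translating the summands and rescaling the coordinates $t_i$, we may assume
that every $X_i$ has mean zero and variance one.

\medskip
\noindent\emph{Concavity.}
Suppose first that the densities are regular. Let $t(\lambda)$ be an affine path in
$(0,\infty)^n$, put $a_i=\sqrt{t_i}$, and use the notation of
Proposition~\ref{prop:criterion}. By Theorem~\ref{thm:convolution}, the smooth
positive density of $S$ belongs to $\cC$. Hence $V''$ is nonnegative and
nonincreasing. Lemmas~\ref{lem:kernel} and~\ref{lem:halfspace}, with $w=V''$, give
\eqref{eq:hypothesis} for $\gamma=2$. Therefore, along the path,
\begin{equation}\label{eq:concave}
 \ddot F=2F(\ddot H+2\dot H^2)\le-2F\Var(m'(S))\le0.
\end{equation}

For general densities in $\cC$, choose regular approximations and standardize them.
For each $t\ne0$, the corresponding weighted sums are log-concave and converge in
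distribution, so their entropies converge by Lemma~\ref{lem:approx}(i). Thus $F$ is
concave on $(0,\infty)^n$. The same lemma shows that $F$ is continuous on
$[0,\infty)^n\setminus\{0\}$, and $F(t)\le\sum_it_i$ gives continuity at $0$. Hence $F$
is concave on $[0,\infty)^n$. For a function homogeneous of degree one, this is
equivalent to \eqref{eq:main}.

\medskip
\noindent\emph{A lower bound for the deficit.}
Let $t(\lambda)$ be an affine path in $(0,\infty)^n$ with $\sum_it_i(\lambda)=1$, and let
\[
 \kappa(\lambda)=\E[S^3]=\sum_{i=1}^nt_i(\lambda)^{3/2}\,\E[X_i^3].
\]
Suppose again that the densities are regular. Since $S$ is log-concave with variance
one, the Poincar\'e inequality of Bobkov \cite[Corollary~4.3]{Bobkov1999} gives
$\Var(\phi(S))\le12\,\E[\phi'(S)^2]$ for smooth $\phi$. In particular,
$\Var(S^2)\le48$. The mean and variance of $S$ are constant along the path, so
$\E[m(S)]=\E[Sm(S)]=0$. Hence
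\[
 \E[m(S)^2]\le\Var\bigl(m(S)-\E[m'(S)]\,S\bigr)\le12\Var(m'(S)).
\]
Since $\dot\kappa=3\E[S^2m(S)]$, the Cauchy--Schwarz inequality gives
$\dot\kappa^2\le9\cdot48\cdot12\Var(m'(S))$. By \eqref{eq:concave},
\begin{equation}\label{eq:strict}
 \ddot F\le-\frac{F\dot\kappa^2}{2592}.
\end{equation}
Under the approximation above, the concave functions $F$ converge locally uniformly
along the path. So do the functions $\dot\kappa$, because the third moments converge.
Thus \eqref{eq:strict} holds in the sense of distributions for all densities in $\cC$.

\medskip
\noindent\emph{Equality.}
Linearly dependent $s$ and $t$ give equality by homogeneity. Conversely, suppose that
equality holds with $s,t\ne0$, and discard the coordinates where $s_i=t_i=0$. By
concavity and homogeneity, $F$ is linear on the cone spanned by $s$ and $t$. It is
therefore affine on the segment from $s/\sum_is_i$ to $t/\sum_it_i$, and
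\eqref{eq:strict} shows that $\kappa$ is constant there. By Lemma~\ref{lem:skew} and
the strict convexity of $x\mapsto x^{3/2}$, every coordinate belonging to a
non-Gaussian summand is constant on this segment. The coordinates sum to one, and at
most one of them remains. Hence the endpoints coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schur}]
Distinct points of the simplex are linearly independent. By Theorem~\ref{thm:main},
$F$ is strictly concave there, and so is $\frac12\log(2\pi eF)$. This function is also
invariant under permutations of the coordinates, and Jensen's inequality gives the
remaining assertions.
\end{proof}

\section{Maximality of the class}\label{sec:maximal}

For a density $g$, a number $\sigma>0$, and $c\in\R$, let $g_{\sigma,c}$ be the
probability density proportional to
\[
 g(x)\exp\left[-\frac{(x-c)^2}{2\sigma^2}\right].
\]
We call it a \emph{Gaussian reweighting} of $g$. This operation adds an affine function
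to the score, so it preserves $\cC$.

\begin{theorem}\label{thm:maximal}
Let $\mathcal D\supseteq\cC$ be a class of densities closed under Gaussian reweighting.
Suppose that $t\mapsto N(Y+\sqrt t\,Z)$ is concave on $[0,\infty)$ whenever $Y$ and $Z$
are independent with densities in $\mathcal D$. Then $\mathcal D=\cC$.
\end{theorem}

The proof uses an expansion at a vanishing weight. Such expansions also produce
counterexamples in \cite{MNT2020,Luo2026}.

\begin{proof}
Fix $g\in\mathcal D$, $\sigma>0$, and $c\in\R$. Let $Z$ be obtained by centering a
random variable with density $g_{\sigma,c}$. Let $Y$ be independent of $Z$, with a
non-Gaussian regular density $r=\exp(-W)$. Then $\E[W'''(Y)]<0$, and both $Y^2$ and
$Z^2$ have a finite exponential moment.

For $a>0$, the density of $Y+aZ$ is $rR_a$, where $R_a(y)=\E[r(y-aZ)]/r(y)$. Thus
\[
 h(Y+aZ)=\E[W(Y+aZ)]-\E[R_a(Y)\log R_a(Y)].
\]
The last expectation lies between $0$ and $\E[(R_a(Y)-1)^2]$. Regularity gives
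$|r''(x)|\le C(1+x^2)r(x)$, and convexity of $W$ gives
$r(y-u)\le r(y)\exp[W'(y)u]$. Since $\E[Z]=0$, Taylor's formula yields, for $a\le1$
and a larger constant $C$,
\[
 |R_a(y)-1|\le Ca^2\,\E\left[Z^2(1+y^2+Z^2)\exp\bigl(Ca(1+y^2+Z^2)\bigr)\right].
\]
Hence $\E[(R_a(Y)-1)^2]=O(a^4)$ as $a\downarrow0$. Since $W^{(4)}$ is bounded, the
function $H(t)=h(Y+\sqrt t\,Z)$ satisfies
\[
 H(t)=H(0)+\frac t2\,\E[Z^2]\,\E[W''(Y)]
 +\frac{t^{3/2}}6\,\E[Z^3]\,\E[W'''(Y)]+O(t^2).
\]
By hypothesis, $H$ is concave, so $H(2t)-2H(t)+H(0)\le0$. Letting $t\downarrow0$ shows
that $\E[Z^3]\ge0$.

Let $\phi_\sigma$ be the centered Gaussian density of variance $\sigma^2$.
Differentiation in $c$ gives
\[
 (\log(g*\phi_\sigma))'''(c)=\sigma^{-6}\,\E[Z^3]\ge0.
\]
Since $c$ was arbitrary, $g*\phi_\sigma\in\cC$. Letting $\sigma\downarrow0$ and applying
Lemma~\ref{lem:approx}(ii), we conclude that $g\in\cC$.
\end{proof}

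\section{Uniform summands}\label{sec:uniform}

For uniform summands the function $V''$ is not monotone, and
Lemma~\ref{lem:halfspace} is not available. A pointwise estimate, which loses a factor
of two, gives the following result.

\begin{theorem}\label{thm:uniform}
Let $n\ge1$, and let $U_1,\ldots,U_n$ be independent and uniform on $[-1,1]$. Then
\[
 t\longmapsto\exp\left[3h\left(\sum_{i=1}^nt_i^{1/3}U_i\right)\right]
\]
is concave on $[0,\infty)^n\setminus\{0\}$. In particular, $h(\sum_ia_iU_i)$ is a Schur
concave function of $(|a_1|^3,\ldots,|a_n|^3)$.
\end{theorem}

\begin{proof}
Let $X_0$ be an independent standard Gaussian variable, and let $X_i=U_i$ for $i\ge1$.
For $a\in(0,\infty)^{n+1}$, let $S=\sum_{i=0}^na_iX_i$ have density $\exp(-V)$. This
density is log-concave, so $V''\ge0$. We verify \eqref{eq:hypothesis} with $\gamma=3$.

\medskip
\noindent\emph{One coordinate.}
We claim that, for $0\le i\le n$,
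\begin{equation}\label{eq:onecoordinate}
 \Var(X_i\mid S)\le\E[\tau_i(X_i)\mid S].
\end{equation}
For $i=0$, this follows from the identity $\Var(X_0\mid S)=1-a_0^2V''(S)$. For
$i\ge1$, the conditional density $r$ of $U_i$ is log-concave on $[-1,1]$. Let
$r_\theta$ be the density proportional to $e^{\theta u}$ on $[-1,1]$ that has the same
mean. Unless $r=r_\theta$, the set $\{r>r_\theta\}$ is an interval with endpoints
$u_1,u_2$. Integrating $(u-u_1)(u-u_2)(r-r_\theta)(u)\le0$ shows that the second moment
of $r$ is at most that of $r_\theta$. Since $\tau_i(u)=(1-u^2)/2$, it suffices to
compare the variance and the mean of $\tau_i$ under $r_\theta$.

The mean of $r_\theta$ is $\ell(\theta)=\coth\theta-1/\theta$, and its variance is
$\ell'(\theta)$. By \eqref{eq:stein}, $\int\tau_ir_\theta=\ell(\theta)/\theta$, with the
value at $\theta=0$ defined by continuity. The function $\ell$ is odd, and it is concave
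on $(0,\infty)$ because $r_\theta$ has negative third central moment for $\theta>0$
\cite[Lemma~4.1]{Pang2026}. Thus $\ell'(\theta)\le\ell(\theta)/\theta$, which proves
\eqref{eq:onecoordinate}.

\medskip
\noindent\emph{Linear combinations.}
Efron's theorem \cite{Efron1965} states that, for independent log-concave variables,
the conditional expectation of a coordinatewise nondecreasing function given their sum
is nondecreasing in the sum. Apply it to the summands other than $a_iX_i$. It shows that
$\E[X_j\mid X_i=x,S=s]$ is nonincreasing in $x$ for $j\ne i$. Hence
\[
 c_{ij}=-\Cov(a_iX_i,a_jX_j\mid S)\ge0,\qquad
 \sum_{j\ne i}c_{ij}=\Var(a_iX_i\mid S).
\]
It follows that
\[
 \Var\left(\sum_{i=0}^nv_iX_i\,\middle|\,S\right)
 =\sum_{i<j}c_{ij}\left(\frac{v_i}{a_i}-\frac{v_j}{a_j}\right)^2
 \le2\sum_{i=0}^nv_i^2\Var(X_i\mid S).
\]
Multiply by $V''(S)$, use \eqref{eq:onecoordinate}, and take expectations. This gives
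\eqref{eq:hypothesis} with $\gamma=3$. By Proposition~\ref{prop:criterion},
$\exp[3h(S)]$ is concave in $(a_0^3,\ldots,a_n^3)$. Lemma~\ref{lem:approx}(i) allows us
to let $a_0\downarrow0$ and to include vanishing weights. The last assertion follows by
symmetry.
\end{proof}

\section{Applications to information theory}\label{sec:applications}

\subsection{Additive noise channels}

Consider independent transmitters with inputs $\sqrt{P_i}\,X_i$ and a receiver that
observes $Z+\sum_i\sqrt{P_i}\,X_i$, where $Z$ is independent noise. The mutual
information between the inputs and the output is
\[
 I(P)=h\left(Z+\sum_{i=1}^n\sqrt{P_i}\,X_i\right)-h(Z).
\]

\begin{corollary}\label{cor:channel}
Let $Z,X_1,X_2,\ldots$ be independent with densities in $\cC$. For every $n$, the function
$\exp[2I(P)]$ is concave on $[0,\infty)^n$.

Suppose in addition that the $X_i$ are identically distributed with mean zero and variance
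one. Let $T_n=n^{-1/2}\sum_{i=1}^nX_i$, and let $G$ be an independent standard Gaussian
variable. For every $a\in[0,\infty)^n$ with $\sum_ia_i^2=1$,
\begin{equation}\label{eq:chain}
 h\left(Z+\sum_{i=1}^na_iX_i\right)\le h(Z+T_n)\le h(Z+T_{n+1})\le h(Z+G).
\end{equation}
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:main} with the weight of $Z$ fixed at one. For
identically distributed $X_i$, the concave function $I$ is symmetric. Among power vectors
of total power one, it is therefore largest at equal powers. This gives the first
inequality in \eqref{eq:chain}. The same statement for $n+1$ inputs, one of which has zero
power, gives the second. Finally, $h(Z+T_n)\to h(Z+G)$ by the central limit theorem and
Lemma~\ref{lem:approx}(i).
\end{proof}

Thus the monotonicity of entropy in the central limit theorem survives the addition of
any noise from $\cC$. For general log-concave variables, the inequality
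$h(Z+X_1)\le h(Z+T_n)$ can fail even when $Z$ and $X_1$ have the same law
\cite[Theorem~1]{MNT2020}.

\subsection{A sharp reverse entropy power inequality}

\begin{corollary}
Let $X_1,\ldots,X_n$ be independent with a common non-Gaussian density in $\cC$, and let
$T_n=n^{-1/2}\sum_{i=1}^nX_i$. For all $a\in(0,\infty)^n$,
\[
 N\left(\sum_{i=1}^na_iX_i\right)\le\frac{N(T_n)}{N(X_1)}\sum_{i=1}^nN(a_iX_i).
\]
Equality holds exactly when $a_1=\cdots=a_n$.
\end{corollary}

\begin{proof}
The right side equals $N(T_n)\sum_ia_i^2$. After normalizing $\sum_ia_i^2=1$, the assertion
is the last statement of Corollary~\ref{cor:schur}.
\end{proof}

\appendix

\section{Approximation}

We use two standard results. Convolutions of log-concave densities are log-concave
\cite{Prekopa1973}. If log-concave densities converge in distribution to a density, then
the limit is log-concave and the densities converge almost everywhere
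\cite[Proposition~2]{CS2010}.

We also need an elementary consequence of concavity. Suppose that log-concave functions
$f_k$ converge almost everywhere to a log-concave probability density $f$. Then
$\log f_k\to\log f$ locally uniformly in the interior of $\{f>0\}$. Moreover, for some $A$
and all large $k$,
\begin{equation}\label{eq:envelope}
 f_k(x)\le Ae^{-|x|/A}\qquad(x\in\R).
\end{equation}
To see this, choose points of convergence $x_1<x_2<x_3$ at which $f>0$. The extensions of
the chords of $\log f_k$ over $[x_1,x_2]$ and $[x_2,x_3]$ bound $f_k$ uniformly on compact
sets. Then choose points of convergence on both sides of $x_2$ at which $f<f(x_2)/2$.
Concavity gives uniform exponential decay beyond these points.

\begin{lemma}\label{lem:approx}
\textup{(i)} If log-concave densities converge in distribution to a density, then their
entropies and all their moments converge.

\noindent\textup{(ii)} If densities in $\cC$ converge in distribution to a density $g$,
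then $g$ agrees almost everywhere with a member of $\cC$.

\noindent\textup{(iii)} Every $g\in\cC$ is a limit in $L^1$ of regular densities.
\end{lemma}

\begin{proof}
(i) This follows from \eqref{eq:envelope} and dominated convergence.

(ii) Write the densities as $\exp(-W_k)$ and their limit as $\exp(-W)$. Let $J$ be the
interior of $\{W<\infty\}$. The convex functions $W_k$ converge locally uniformly on $J$,
so the concave functions $W_k'$ are locally uniformly bounded there. A subsequence of the
$W_k'$ converges locally uniformly. Hence $W$ is $C^1$ on $J$ and $W'$ is concave. Fix
$x_1<x_2$ in $J$. On $[x_2,\infty)$, the function $W_k'$ lies below the extension of its
chord over $[x_1,x_2]$. Thus the $W_k$ are uniformly bounded above on each interval
$[x_2,x]$, and $J$ is unbounded to the right.

(iii) Write $g=\exp(-W)$ on $(b,\infty)$. Let $\omega$ be the right derivative of $W'$
there, and set $\omega=+\infty$ on $(-\infty,b]$. This function is nonnegative and
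nonincreasing. Restrict $\min(\omega,k)+1/k$ to $[-k,k]$, extend it by its endpoint values,
and mollify at scale $1/k$. The result $\omega_k$ is smooth, nonincreasing, at least $1/k$,
and constant near each of $\pm\infty$. Fix $x_0>b$ and define
\[
 W_k(x)=W(x_0)+W'(x_0)(x-x_0)+\int_{x_0}^x(x-y)\omega_k(y)\dd y.
\]
Bounded convergence gives $W_k\to W$ on $(b,\infty)$, and Fatou's lemma gives
$W_k\to\infty$ on $(-\infty,b)$. By \eqref{eq:envelope}, $\exp(-W_k)\to g$ in $L^1$. After
normalization, these are regular densities.
\end{proof}

\section{Growth estimates}

\begin{lemma}\label{lem:growth}
Let $X=(X_1,\ldots,X_n)$ satisfy either assumption of Proposition~\ref{prop:criterion}. For
$a\in(0,\infty)^n$, let $f=\exp(-V)$ be the density of $S=\sum_ia_iX_i$, and let $Q$ be a
polynomial on $\R^n$. Then $V(s)$ and $\E[Q(X)\mid S=s]$ are smooth in $(s,a)$. They and all
their derivatives grow at most polynomially in $s$, and $f(s)\le C\exp(-s^2/C)$. These
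bounds are locally uniform in $a$.
\end{lemma}

\begin{proof}
The density $g_i$ of each $X_i$ is bounded by a multiple of a Gaussian density, which gives
the bound on $f$. With $x_1=(s-\sum_{i\ge2}a_ix_i)/a_1$, we have
\[
 f(s)\,\E[Q(X)\mid S=s]
 =\frac1{a_1}\int_{\R^{n-1}}Q(x)\prod_{i=1}^ng_i(x_i)\dd x_2\cdots\dd x_n.
\]
The density $g_1$ is regular in both cases, so we may differentiate under the integral.
Every derivative in $(s,a)$ has the form $f(s)\E[\phi(X)\mid S=s]$, where $\phi$ has at most
polynomial growth. By the quotient rule, it suffices to bound the conditional moments of
$|X|$ by polynomials in $|s|$.

If $X_2,\ldots,X_n$ are uniform, then $|X|\le C(1+|S|)$. In the regular case, the function
$\Psi(x)=-\sum_i\log g_i(x_i)$ has Hessian between two positive multiples of the identity.
Let $x_s$ minimize $\Psi$ on the hyperplane $\langle a,x\rangle=s$. Comparison with the point
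$sa/|a|^2$ gives $|x_s|\le C(1+|s|)$. On this hyperplane, $\Psi(x)-\Psi(x_s)$ lies between two
fixed positive multiples of $|x-x_s|^2$. Hence every conditional moment of $|X-x_s|$ is
bounded independently of $s$.
\end{proof}

\end{document}
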